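\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\dm}{\,d\mathfrak m}
\newcommand{\cL}{\mathcal L}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\ep}{\varepsilon}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Sharp weight for the relativistic Boltzmann equation]{The Sharp Momentum Weight for Stability in the Relativistic Boltzmann Equation without Angular Cut-off}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Relativistic Boltzmann equation, non-cutoff kernels, polynomial tails, norm inflation.}

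\begin{abstract}
We study the relativistic Boltzmann equation on the torus for cross-sections comparable to $g^\rho\theta^{-2-\gamma}$, where $0<\gamma<2$ and $\rho>\max\{-4,-\frac52-\gamma\}$. We prove that the J\"uttner equilibrium is asymptotically stable under perturbations that are small in $H^N_xL^2_p$, $N>\frac32$, with the polynomial weight $(p^0)^k$, whenever
$k>\frac32+\max\{1,\frac{\rho+\gamma}2\}$.
The solutions are unique, stay non-negative, and obey a Lipschitz stability estimate for all time. They converge exponentially if $\rho\ge0$, and at an optimal algebraic rate otherwise. At and below the threshold the stability estimate is false, even when the mass, momentum and energy are fixed. If $\rho+\gamma\ge2$ it fails through instantaneous norm inflation. The theorem of Jang and Strain required an exponential weight, $\gamma<1$, and a smaller range of $\rho$.
\end{abstract}

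\maketitle
\tableofcontents

\section{Introduction}

Boltzmann's kinetic equation of 1872 was carried over to special relativity by Lichnerowicz and Marrot in 1940. When the rest mass and the speed of light equal one, it reads
\begin{equation}\label{RBE}
\partial_tF+\hat p\cdot\nabla_xF=Q(F,F),\qquad F|_{t=0}=F_0,\qquad \hat p=\frac p{p^0},\quad p^0=\sqrt{1+|p|^2}.
\end{equation}
Here $F(t,x,p)$ is the density of particles at $x\in\T^3=(\R/2\pi\mathbb Z)^3$ with momentum $p\in\R^3$. The collision operator $Q$ vanishes on the J\"uttner equilibrium $J(p)=e^{-p^0}/4\pi$.

For long-range forces the cross-section is not integrable at small angles, and \eqref{RBE} is a quasilinear equation of fractional order. In this setting Jang and Strain \cite{JS} proved that $J$ is stable under perturbations which are small after division by $\sqrt J$. That hypothesis excludes every population of fast particles with a power-law spectrum, however dilute. The purpose of this paper is to determine which power weights can replace the exponential one.

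\subsection{Previous results on the relativistic equation}
We refer to \cite{CK} for the physical background. With angular cut-off, the linearized equation was solved by Dudy\'nski and Ekiel-Je\.zewska \cite{DE}. Stability on the torus is due to Glassey and Strauss \cite{GlS} for hard interactions and to Strain \cite{St} for soft interactions. Wang \cite{Wa} allowed large amplitudes. Recently Strain, Taylor and Velozo Ruiz \cite{STV} treated massless particles on cosmological backgrounds.

Without cut-off, the closest work is \cite{JS}, together with its companion \cite{JS2}. In the notation of \eqref{kernel} below, its main theorem assumes that
\[
0<\gamma<1,\qquad \max\{-2,-\tfrac32-\gamma\}<\rho<2,
\]
and that $J^{-1/2}(F_0-J)$ is small in $H^N_xL^2_p$ for an integer $N\ge2$. The non-negativity of the solution is left open there.

\subsubsection{Polynomial tails for the Newtonian equation}
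The non-cutoff theory with Gaussian weights was built by Gressman and Strain \cite{GrS} and by Alexandre, Morimoto, Ukai, Xu and Yang \cite{AMUXY,AMUXY2}. Duan, Liu, Sakamoto and Strain \cite{DLSS} replaced the Sobolev space in $x$ by the Wiener algebra. For hard spheres, Gualdani, Mischler and Mouhot \cite{GMM} proved stability in $L^1_vL^\infty_x$ with any moment of order above that of the energy. Without cut-off, polynomial weights were treated in \cite{HTT,AMSY} for hard potentials and in \cite{CHJ,CG} for soft potentials. These four papers require the order of the weight to be sufficiently large.

\section{Main results and strategy of the proof}

\subsection{Notations}
We write $A\lesssim B$ for $A\le CB$, and $A\approx B$ for the two-sided bound. The Lorentz product is $p^\mu q_\mu=-p^0q^0+p\cdot q$. Put $g=g(p,q)=\sqrt{-2p^\mu q_\mu-2}$ and $s=g^2+4$. Then
\begin{equation}\label{gs}
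g^2=2\,\frac{|p-q|^2+|p\times q|^2}{p^0q^0+p\cdot q+1}\ge\frac{|p-q|^2}{p^0q^0},\qquad
\max\Big\{\frac{p^0}{q^0},\frac{q^0}{p^0}\Big\}\le s\le4p^0q^0 .
\end{equation}
The first relation is from \cite{GlS}, and the lower bound for $s$ follows from $s\ge2p^0(q^0-|q|)$. We use $\langle f,h\rangle=\int fh\,dp$, and $|f|_l=|(p^0)^lf|_{L^2(\R^3)}$ is the norm of $L^2_l$. The ball $\{|p|<R\}$ is $B_R$. The measure $dx$ has total mass one.

\subsection{The collision operator and the hypothesis on the kernel}
In the center-of-momentum representation,
\[
Q(G,f)=\int_{\R^3}dq\int_{\mathbb S^2}d\omega\,\frac{g\sqrt s}{p^0q^0}\,\sigma(g,\theta)\,[G(q')f(p')-G(q)f(p)] .
\]
As in \cite{JS}, the cross-section is symmetrized so that it vanishes for $\theta>\pi/2$. We assume
\begin{equation}\label{kernel}
\begin{gathered}
\sigma(g,\theta)=g^\rho\sigma_0(\theta),\qquad \sin\theta\,\sigma_0(\theta)\approx\theta^{-1-\gamma}\ \text{ on }(0,\tfrac\pi2],\\
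0<\gamma<2,\qquad \rho>\max\{-4,-\tfrac52-\gamma\}.
\end{gathered}
\end{equation}
We abbreviate
\[
\lambda=\rho/2,\qquad \lambda_*=|1+\lambda|-1,\qquad u=g/\sqrt s,\qquad B(g)=g^{1+\rho}\sqrt s=u^{1+\rho}s^{1+\lambda}.
\]
The unit spacelike vectors $e^\mu$ orthogonal to $p^\mu$ and $q^\mu$ form a circle, with uniform probability measure $de$. For $0<\tau<1$ put
\[
p_\tau^\mu=\tau p^\mu+(1-\tau)q^\mu+g\sqrt{\tau(1-\tau)}\,e^\mu .
\]
With $y=\sin^2(\theta/2)$, the outgoing momenta are $p'=p_{1-y}$ and $q'=p+q-p'$. Also $\sigma_0\,d\omega=\nu(y)\,dy\,de$, where $\nu(y)\approx y^{-1-\gamma/2}$ on $(0,\frac12]$. The measure
\[
d\mathfrak m=B(g)\,\nu(y)\,dy\,de\,\frac{dp}{p^0}\frac{dq}{q^0},\qquad 0<y\le\tfrac12,
\]
is invariant under Lorentz transformations, under exchange of the two particles, and under $(p,q)\leftrightarrow(p',q')$. In particular
\begin{equation}\label{weak}
\langle Q(G,f),\phi\rangle=\int G(q)f(p)\,[\phi(p')-\phi(p)]\dm .
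\end{equation}
This integral means the limit as $\ep\to0$ of the \emph{truncated} integrals over $y>\ep$. The linearized operator is $\cL f=Q(J,f)+Q(f,J)$.

Let $\cC(F)=\iint(1,p,p^0)F\,dp\,dx\in\R^5$. On the five-parameter family of J\"uttner distributions, the differential of $\cC$ is a Gram matrix. So for small $a\in\R^5$ there is a unique J\"uttner distribution $J_a$ near $J$ with $\cC(J_a)=\cC(J)+a$. The map $a\mapsto J_a$ is smooth into the Schwartz class. Its differential $J_a'$ satisfies $\cC(J'_ab)=b$ for $b\in\R^5$.

\subsection{Spaces and main theorems}
Fix a real $N>\frac32$. For sequences on $\mathbb Z^3$, let $\|c\|_\ell$ be either $(\sum(1+|\xi|^2)^N|c_\xi|^2)^{1/2}$ or $\sum|c_\xi|$. Both norms define convolution algebras. Writing $\hat f(\xi)$ for the Fourier coefficients in $x$, we set
\[
\|f\|_{X_k}=\big\|\,|\hat f(\xi)|_k\big\|_\ell .
\]
The space $X_k$ is called $H^N_k$ in the first case and $A_k$ in the second. Thus $H^N_k\subset A_k\subset C(\T^3;L^2_k)$.

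The dissipation is measured with the sets
\[
U_\delta(p)=\{(1+t)p+v:\ |t|\le\delta^2,\ |v|\le\delta\sqrt{p^0}\}.
\]
Let $I_l$ be the Hilbert space with norm
\[
|h|_{I_l}^2=|h|_l^2+\int_0^{1/10}\Omega_l(\delta,h)\frac{d\delta}{\delta^{1+\gamma}},\qquad
\Omega_l(\delta,h)=\int_{\R^3}\frac{(p^0)^{2l}\,dp}{|U_\delta(p)|}\int_{U_\delta(p)}|h(\tilde p)-h(p)|^2d\tilde p .
\]
We write $D=I_{\lambda/2}$, and $D'$ for its dual. Finally put
\[
w_k(t,p)=(p^0)^k\big(1+\min\{t,1\}(p^0)^\lambda\big)^{1/2},\qquad
k_*=\frac32+\max\Big\{1,\frac{\rho+\gamma}2\Big\}.
\]
For $k>k_*$, a \emph{$k$-solution} is a distributional solution of \eqref{RBE} such that, for every $T<\infty$,
\[
w_k(F-J)\in C([0,T]\times\T^3;L^2)\cap L^2(0,T;C(\T^3;D)).
\]
Theorem \ref{thm:upper} gives a meaning to $Q(F,F)$ in this class. By Lemma \ref{lem:norm}(c), any forward time translate of a $k$-solution is an $l$-solution for $k_*<l\le k$.

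\begin{theorem}[Main theorem]\label{thm:main}
Assume \eqref{kernel}, let $k>k_*$, and let $X_k$ be $H^N_k$ or $A_k$. There is $\ep_0>0$ such that, if $\|F_0-J\|_{X_k}\le\ep_0$, then \eqref{RBE} has a unique global $k$-solution. It satisfies $F-J\in C([0,\infty);X_k)$ and $\cC(F(t))=\cC(F_0)$. If $F_0\ge0$, then $F\ge0$. Two such solutions obey
\begin{equation}\label{lip}
\sup_{t\ge0}\|F(t)-\tilde F(t)\|_{X_k}\lesssim\|F_0-\tilde F_0\|_{X_k}.
\end{equation}
Let $J_\infty$ be the J\"uttner distribution with $\cC(J_\infty)=\cC(F_0)$. If $\rho\ge0$, then for some $c>0$
\begin{equation}\label{expdecay}
\|F(t)-J_\infty\|_{X_k}\lesssim e^{-ct}\|F_0-J_\infty\|_{X_k}.
\end{equation}
If $\rho<0$, $\frac52<l<k$, and $\ep_0$ is small depending also on $l$, then
\begin{equation}\label{poldecay}
\|F(t)-J_\infty\|_{X_l}\lesssim(1+t)^{-2(k-l)/|\rho|}\|F_0-J_\infty\|_{X_k}.
\end{equation}
\end{theorem}

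Call $F_0$ a \emph{test datum} if $F_0\ge0$, $F_0-J\in C_c^\infty(\T^3\times\R^3)$, $\cC(F_0)=\cC(J)$, and Theorem \ref{thm:main} applies to $F_0$ in $A_K$ for some $K>k_*$. Each test datum thus has a global solution.

\begin{theorem}[Optimality]\label{thm:sharp}
Assume \eqref{kernel}.
\begin{enumerate}
\item[(i)] Let $k\le k_*$ and $0<\delta<1$. There is a test datum with $\|F_0-J\|_{H^N_k}\le\delta$ and
\[
\sup_{t\ge0}\|F(t)-J\|_{H^N_k}>\delta^{-1}\|F_0-J\|_{H^N_k}.
\]
\item[(ii)] If in addition $\rho+\gamma\ge2$, this datum can be chosen so that $\|F(t)-J\|_{H^N_k}\ge\delta^{-1}$ at some time $t\le\delta$.
\item[(iii)] Let $\rho<0$ and $\frac52<l<k$. For every large $t$ there is a datum $0\le F_0\ne J_\infty$ as in Theorem \ref{thm:main} for which the two sides of \eqref{poldecay} are comparable, with constants independent of $t$.
\end{enumerate}
\end{theorem}

\begin{remark}
The energy is finite on $L^2_k$ exactly when $k>\frac52$. So for $\rho+\gamma\le2$ the theorem covers every power weight that controls the energy. The kernels and the small data of \cite{JS} are included. Our conclusions are in polynomially weighted norms, and we do not reprove the propagation of the weight $J^{-1/2}$. By (iii), the exponential decay found in \cite{JS} for $-\gamma\le\rho<0$ does not extend to polynomial tails. We do not treat $-4<\rho\le-\frac52-\gamma$, a range which is empty for $\gamma\ge\frac32$.
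\end{remark}

\subsection{Main estimates}
Fix $k>k_*$ and put $m=k-\frac32$. Then $m>1$ and $m>\lambda+\frac\gamma2$. Since $\lambda_*=\lambda$ for $\lambda\ge-1$, and $\lambda_*<0$ for $-2<\lambda<-1$, we also have
\begin{equation}\label{mcond}
m>\lambda_*+\tfrac\gamma2,\qquad m>\tfrac{\lambda+\gamma}2,\qquad m+\tfrac\lambda2>\lambda_* .
\end{equation}
In \S\ref{sec:weight} we construct a particular weight $w(t,p)\approx w_k(t,p)$. The following estimates for it are uniform in $t$.

\begin{theorem}\label{thm:upper}
We have
\begin{equation}\label{tri}
|wQ(G,f)|_{D'}\lesssim|wG|_0|wf|_D+|wG|_D|wf|_0 .
\end{equation}
There is also a continuous seminorm $[\,\cdot\,]$ on the Schwartz class such that
\begin{equation}\label{triS}
|wQ(H,f)|_{D'}+|wQ(f,H)|_{D'}\le[H]\,|wf|_D .
\end{equation}
\end{theorem}

\begin{theorem}\label{thm:coer}
There are $c,C,R>0$ such that, for almost every $t$ and all real $h=wf\in D$,
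\begin{equation}\label{garding}
\langle\cL f,w^2f\rangle+\int\frac{\partial_tw}w\,h^2dp\le-c|h|_D^2+C|h|_{L^2(B_R)}^2 .
\end{equation}
\end{theorem}

\subsection{Difficulties and strategy}
We first describe the picture behind the proof. A fast particle that meets a thermal one divides its energy in the proportions $\tau$ and $1-\tau$. Both particles then leave in nearly the original direction, at nearly the speed of light. At high energy the linearized equation therefore resembles a fragmentation equation with rate $(p^0)^\lambda$. Fragmentation dissipates exactly the moments of order $m>1$, and this accounts for the number $\frac52$. The other threshold arises because the coefficient of the fractional diffusion in $Q(G,\cdot)$ is a moment of $G$ of order $\frac{\rho+\gamma}2$.

Three obstacles stand between this picture and the theorem.

First, no power of $p^0$ may be lost in \eqref{tri}. The isotropic norm of \cite{JS} does not see the long radial jumps of a fast particle, whereas the sets $U_\delta(p)$ have the shape of these jumps. To obtain cancellation, we split each collision into a radial and a spherical motion on the mass shell. This is a hyperbolic version of He's geometric decomposition \cite{He}. The matching lower bound compares two points through their common neighbors, a device familiar from nonlocal Dirichlet forms; see \cite{IS}.

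Second, for $\rho>0$ the energy method with the fixed weight $(p^0)^k$ leads to the condition $k>\frac52+\frac\rho4$. We remove this loss with a self-similar weight depending on time. The idea comes from the general relative entropy method \cite{MMP}. The profile is built from the exponential functional of a subordinator \cite{BY}.

Third, for $\rho<0$ the tail may release its energy so slowly that one cannot expect $F-J_\infty$ to be square integrable in time. We therefore perturb around a moving equilibrium $J_{a(t)}$. The linear problem is split into a polynomially decaying and an exponentially decaying part, following \cite{Ca,GMM,CG}.

\subsection{Outline}
The weight is constructed in \S\ref{sec:weight}. Theorems \ref{thm:upper} and \ref{thm:coer} are proved in \S\ref{sec:upper} and \S\ref{sec:coer}. Theorem \ref{thm:main} is proved in \S\ref{sec:global}, and Theorem \ref{thm:sharp} in \S\ref{sec:sharp}.

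\subsection{Preliminary lemmas}
For fixed $q$, write $p^\mu=q^\mu\cosh r+n^\mu\sinh r$, where $n$ lies in the unit sphere orthogonal to $q^\mu$. Then $g=2\sinh\frac r2$ and $\sqrt s=2\cosh\frac r2$. We use $(g,n)$ as polar coordinates of $p$. In them
\begin{equation}\label{polar}
\frac{dp}{p^0}=\tfrac12g^2\sqrt s\,dg\,dn,\qquad B\,\frac{dp}{p^0}=M(g)\,dg\,dn,\qquad M(g)=\tfrac12g^{3+\rho}(g^2+4).
\end{equation}

\begin{lemma}\label{lem:geo}
(a) We have $g(|e^0|+|e|)\le6\sqrt{p^0q^0}$.

(b) The coordinates of $p_\tau$ are $(\sqrt\tau g,n')$. For fixed $g$ and $\tau$, the law of $(n,n')$ under $dn\,de$ is symmetric. For fixed $q$ and $\phi\ge0$,
\begin{equation}\label{cv}
\int\frac{dp}{p^0}\int de\,B(g)\phi(p_\tau)=\int\frac{dp}{p^0}B(g)j_\tau(g)\phi(p),\qquad \tau^{-2-\lambda}\le j_\tau\le\tau^{-3-\lambda}.
\end{equation}

(c) If $(\alpha,\beta)$ is $(\lambda,\lambda_*)$ or $(\lambda_*,\lambda)$, then
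\begin{equation}\label{Bbound}
B/(p^0q^0)\lesssim u^{1+\rho}(p^0)^\alpha(q^0)^\beta .
\end{equation}
For every $j\ge0$, and for some constant $\Lambda>0$,
\begin{equation}\label{freq}
\int\frac{B}{p^0q^0}(q^0)^jJ(q)\,dq\lesssim(p^0)^\lambda,\qquad
\lim_{|p|\to\infty}(p^0)^{-\lambda}\int\frac B{p^0q^0}J(q)\,dq=\Lambda .
\end{equation}
\end{lemma}

\begin{proof}
(a) The energy $p^0_\tau$ is positive for both $e$ and $-e$. Taking $\tau=q^0/(p^0+q^0)$ gives $g|e^0|\le2\sqrt{p^0q^0}$. Now use $|e|\le1+|e^0|$ and \eqref{gs}.

(b) We have $-p_\tau^\mu q_\mu-1=\tau(-p^\mu q_\mu-1)$. The part of $p_\tau^\mu$ orthogonal to $q^\mu$ is $\tau n^\mu\sinh r+g\sqrt{\tau(1-\tau)}e^\mu$. So $n'$ is uniform on a circle around $n$ whose radius depends only on $g$ and $\tau$. This proves the symmetry. Rescaling $g$ gives \eqref{cv} with
\[
j_\tau(g)=\frac{M(g/\sqrt\tau)}{\sqrt\tau M(g)}=\tau^{-2-\lambda}\,\frac{g^2/\tau+4}{g^2+4}.
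\]

(c) The bound \eqref{Bbound} follows from \eqref{gs}. By \eqref{polar} and $\rho>-4$, the integral of $u^{1+\rho}1_{g\le1}$ against $dq/q^0$ is finite and independent of $p$. This gives the first part of \eqref{freq}. It also shows that large $q$ contribute uniformly little to the second part. The second integral is radial in $p$. Along the first axis, $g^2/p^0\to2(q^0-q_1)>0$ locally uniformly in $q$, and the limit follows.
\end{proof}

Formula \eqref{cv} is an analogue of the cancellation lemma of \cite{ADVW}. It does not conflict with the divergent integral exhibited in \cite{JS}. That divergence comes from $\theta\to\pi$, which is $\tau\to0$ here.

\begin{lemma}\label{lem:norm}
Let $0<\delta\le\frac1{10}$.

(a) We have $|U_\delta(p)|\approx\delta^2p^0(\delta\sqrt{p^0}+\delta^2p^0)$. If $\tilde p\in U_\delta(p)$, then $|\tilde p-p|\le2\delta p^0$, $p\in U_{2\delta}(\tilde p)$ and $U_\delta(\tilde p)\subset U_{3\delta}(p)$. Consequently $\Omega_l(\delta,h)\lesssim|h|_l^2$, and for $\phi\ge0$
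\begin{equation}\label{avg}
\int\frac{dp}{|U_\delta(p)|}\int_{U_\delta(p)}\phi\lesssim\int\phi .
\end{equation}

(b) Let $\delta\le\frac1{30}$. Let $\varpi$ be a positive measure on the pairs $(p,\tilde p)$ with $\tilde p\in U_\delta(p)$, both of whose marginals are at most $A(p^0)^{2l}dp$. Then
$\int|h(\tilde p)-h(p)|^2d\varpi\lesssim A\,\Omega_l(3\delta,h)$.

(c) If $|\chi|+p^0|\nabla\chi|\lesssim(p^0)^j$, then $|\chi h|_{I_l}\lesssim|h|_{I_{l+j}}$. Moreover $|h_\pm|_{I_l}\le|h|_{I_l}$ and $|h|_{H^{\gamma/2}}\lesssim|h|_{I_0}$, and $C_c^\infty$ is dense in $I_l$.
\end{lemma}

\begin{proof}
The set $U_\delta(p)$ is the $\delta\sqrt{p^0}$-neighborhood of a segment of length $2\delta^2|p|$, which gives its volume. The inclusions follow by inverting or composing the relations $\tilde p=(1+t)p+v$. Fubini's theorem gives the rest of (a).

For (b), compare $h(p)$ and $h(\tilde p)$ with the values of $h$ on $U_\delta(\tilde p)$, and average. This set lies in both $U_{3\delta}(p)$ and $U_{3\delta}(\tilde p)$, and the three volumes are comparable.

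The multiplier bound follows from $|\chi(\tilde p)-\chi(p)|\lesssim\delta(p^0)^j$ and $\gamma<2$. The bound for $h_\pm$ is immediate. If $|\tilde p-p|=r\le\frac1{20}$, the values $r\le\delta\sqrt{p^0}\le2r$ contribute a kernel $\gtrsim r^{-3-\gamma}$ to $|h|_{I_0}^2$. This proves the embedding. Finally, smooth cut-offs $\chi(p/R)h$ converge to $h$, by the multiplier computation and dominated convergence. On functions supported in a fixed ball the norm is equivalent to that of $H^{\gamma/2}$, and density follows.
\end{proof}

\section{The weight function}\label{sec:weight}

Extend $\nu$ to $(0,1)$ by $\nu(\tau)=\nu(1-\tau)$. Define
\[
c_m=\int_0^1(\tau-\tau^m)\nu(\tau)\,d\tau>0,\qquad
\cG\Psi(z)=\int_0^1\big[\tau^{-\lambda}\Psi(\tau^{-\lambda}z)-\Psi(z)\big]\tau^m\nu(\tau)\,d\tau .
\]
We need a positive function $\Psi$ on $(0,\infty)$ with
\begin{equation}\label{super}
\cG\Psi\le\Psi'+c_m\Psi .
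\end{equation}
If $\lambda\le0$ we take $\Psi\equiv1$.

\begin{lemma}\label{lem:Psi}
If $\lambda>0$, then \eqref{super} has a smooth solution such that $\Psi\approx(1+z)^{-1}$ and $(1+z)|\Psi'|+z^2|\Psi''|\lesssim\Psi$.
\end{lemma}

\begin{proof}
We first solve $\Psi_0'=\cG\Psi_0$. Let $\mathsf S_t$ be the subordinator with $\mathbb Ee^{-\zeta\mathsf S_t}=e^{-t\varphi(\zeta)}$, where
\[
\varphi(\zeta)=\int_0^1(1-\tau^{\lambda\zeta})\tau^m\nu(\tau)\,d\tau,\qquad |\varphi(\zeta)|\lesssim\min\{|\zeta|,|\zeta|^{\gamma/2}\}\quad(\operatorname{Re}\zeta\ge0).
\]
Put $Y_t=\int_t^\infty e^{-\mathsf S_r}dr$ and $Y=Y_0$. By Minkowski's inequality all positive moments of $Y$ are finite.

We recall the classical recursion for $\mathcal M(\zeta)=\mathbb EY^{\zeta-1}$; see \cite{BY}. One has $Y^\zeta=\zeta\int_0^\infty Y_t^{\zeta-1}e^{-\mathsf S_t}dt$, and $e^{\mathsf S_t}Y_t$ is a copy of $Y$ independent of $\mathsf S_t$. Take expectations, first for real $\zeta>0$, which shows that $\mathcal M(\zeta)$ is finite. This gives
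\begin{equation}\label{rec}
\zeta\,\mathcal M(\zeta)=\varphi(\zeta)\,\mathcal M(\zeta+1),\qquad\operatorname{Re}\zeta>0 .
\end{equation}
Since $\gamma<2$, iteration of \eqref{rec} shows that $\mathcal M$ decays faster than any power of $1+|\operatorname{Im}\zeta|$, uniformly for $0<\operatorname{Re}\zeta\le3$. By Mellin inversion, $Y$ has a smooth density $\Psi_0$ on $(0,\infty)$, and $|(z\partial_z)^j\Psi_0|\le C_j(1+z)^{-3}$ for all $j$.

For $\operatorname{Re}\zeta=1$, the integrals of $\Psi_0'$ and $\cG\Psi_0$ against $z^\zeta dz$ are $-\zeta\mathcal M(\zeta)$ and $-\varphi(\zeta)\mathcal M(\zeta+1)$. Hence $\Psi_0'=\cG\Psi_0$. Because $m-\lambda>\frac\gamma2$, this equation shows that $\Psi_0'$ is bounded.

Next, $\Psi_0>0$. Indeed, at a zero $z_0$ we would have $\cG\Psi_0(z_0)=\Psi_0'(z_0)=0$. This forces $\Psi_0=0$ on $[z_0,\infty)$, so $Y$ is bounded. But $\mathbb EY^j/\mathbb EY^{j-1}=j/\varphi(j)\to\infty$.

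Finally choose a smooth $\Psi_1>0$ on $[0,\infty)$ that equals $1/z$ for large $z$ and satisfies
\[
\Psi_1(0)=1,\qquad\Psi_1'(0)>\int_0^1(\tau^{-\lambda}-1)\tau^m\nu(\tau)\,d\tau=\cG\Psi_1(0).
\]
It satisfies \eqref{super} near $0$ by continuity. It also does so for large $z$, where $\cG\Psi_1=0$. On the remaining compact interval, $\ep(\cG\Psi_1-\Psi_1')\le c_m\Psi_0$ for small $\ep>0$. Then $\Psi=\Psi_0+\ep\Psi_1$ has all the required properties.
\end{proof}

With $\Lambda$ from \eqref{freq}, we define
\[
w(t,p)=(p^0)^k\,\Psi(z)^{-1/2},\qquad z=z(t,p)=\Lambda\min\{t,1\}(p^0)^\lambda .
\]
Both $w/w_k$ and $w_k/w$ are multipliers of order zero in the sense of Lemma \ref{lem:norm}(c). Regarded as a function of $E=p^0$, the weight satisfies, uniformly in $t$,
\begin{equation}\label{wprop}
E|\partial_Ew|+E^2|\partial_E^2w|\lesssim w,\qquad w(E')\lesssim(E'/E)^kw(E)\quad(1\le E'\le E).
\end{equation}
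Also $|\partial_tw|\lesssim E^\lambda w$.

\section{Upper bound estimates}\label{sec:upper}

We split \eqref{weak} as $T^\flat+T^\sharp$, where
\[
T^\sharp(G,f,\phi)=\int_{yq^0>p^0}G(q)f(p)\phi(p')\dm .
\]
We estimate the truncated forms, with constants independent of the truncation. Throughout this section $(\alpha,\beta)$ is one of the two pairs in \eqref{Bbound}, and $l>\frac32+\beta+\frac\gamma2$.

\subsection{Estimates near the singularity}
Let $\bar p$ be the point with polar coordinates $(\sqrt{1-y}\,g,n)$ about $q$. The motion $p\to\bar p$ is radial, and the motion $\bar p\to p'$ is spherical.

\begin{lemma}\label{lem:disp}
There are $C_1,\ep_1>0$ such that, if $yq^0\le\ep_1$, then $d:=C_1u\sqrt{yq^0}\le\frac1{60}$ and $p',\bar p\in U_d(p)$.
\end{lemma}

\begin{proof}
Let $2\sinh\frac{r'}2=\sqrt{1-y}\,g$. Then $\bar p=a_1p+a_2q$, where
\[
a_1=\frac{\sinh r'}{\sinh r}\in[1-y,1],\qquad 0\le a_2=\frac{\sinh(r-r')}{\sinh r}\le1-a_1\le y .
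\]
Suppose $yq^0\le1$. By this formula and Lemma \ref{lem:geo}(a), both $\bar p$ and $p'$ have the form $(1-t)p+v$ with $0\le t\le y$ and $|v|\lesssim\sqrt{yp^0q^0}$. This suffices when $g\ge1$, since then $u\approx1$.

When $g\le1$, the energies of $p,q,p',\bar p$ are comparable by \eqref{gs}. Also $g(p,p')=\sqrt y\,g$ and $g(p,\bar p)\le\sinh(r-r')\lesssim yg$. So \eqref{gs} gives $|p'-p|+|\bar p-p|\lesssim u\sqrt{yp^0q^0}$. Now fix $C_1$ large and then $\ep_1$ small.
\end{proof}

Define
\begin{align*}
Z(h)&=\iint|G(q)|(q^0)^{\gamma/2}B\,|h(p)|^2\frac{dp\,dq}{p^0q^0},\\
\cE(h)&=\int_{yq^0\le\ep_1}|G(q)|\big(|h(p')-h(p)|^2+|h(\bar p)-h(p)|^2\big)\dm .
\end{align*}

\begin{lemma}\label{lem:EZ}
We have
\[
Z(h)+\cE(h)+\int|G(q)|\,|h(p')-h(p)|^2\dm\lesssim|G|_l\,|h|_{I_{\alpha/2}}^2 .
\]
\end{lemma}

\begin{proof}
For $j\in\{0,\gamma\}$ let $V_j(p)=\int|G|(q^0)^{\beta+\gamma/2}u^{1+\rho+j}dq$. The region $g\ge1$ contributes $O(|G|_l)$ by the Cauchy--Schwarz inequality. The region $g\le1$, where $q^0\approx p^0$, contributes at most
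\begin{equation}\label{hypconv}
\frac C{p^0}\int_{g\le1}g^{1+\rho+j}\,G_1(q)\frac{dq}{q^0},\qquad G_1=(q^0)^{l+1/2}|G|,\quad |G_1|_{L^2(dq/q^0)}=|G|_l .
\end{equation}
For $j=\gamma$ the kernel is in $L^2(dq/q^0)$, because $\rho+\gamma>-\frac52$. Hence $V_\gamma\lesssim|G|_l$.

For $j=0$, let $r=\max\{2,3/\gamma\}$ and $1/r_1=1/2+1/r$. By \eqref{kernel} and \eqref{polar}, the kernel is uniformly in $L^{r_1}$ in each variable, for the invariant measure. Young's inequality bounds \eqref{hypconv} in $L^r(dp)$ by $C|G|_l$. By \eqref{Bbound}, $Z(h)\lesssim\int V_0\,(p^0)^\alpha|h|^2$. So the bound for $Z$ follows from H\"older's inequality and $I_0\subset H^{\gamma/2}\subset L^{2r/(r-1)}$.

Next restrict $|G|\dm$ to the set where $yq^0\le\ep_1$ and $\delta/2<d\le\delta$. For fixed $p$ and $q$, the integral of $\nu$ over this set is $O(\delta^{-\gamma}u^\gamma(q^0)^{\gamma/2})$. So the marginal in $p$ has density at most
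\[
C\delta^{-\gamma}(p^0)^\alpha V_\gamma(p)\lesssim\delta^{-\gamma}|G|_l(p^0)^\alpha .
\]
The marginals in $p'$ and in $\bar p$ obey the same bound. Indeed, by Lemma \ref{lem:geo}(b) they are computed by the substitution $g\to\sqrt{1-y}\,g$, which changes $u$ and $M(g)\,dg$ by bounded factors. By Lemmas \ref{lem:disp} and \ref{lem:norm}(b), this set contributes at most $C\delta^{-\gamma}|G|_l\,\Omega_{\alpha/2}(3\delta,h)$ to $\cE(h)$. Integrating against $d\delta/\delta$ over $(0,\frac1{30})$ gives the bound for $\cE$.

Finally, the integral of $\nu$ over $y>\ep_1/q^0$ is $O((q^0)^{\gamma/2})$. So \eqref{cv} gives
\begin{equation}\label{far}
\int_{yq^0>\ep_1}|G(q)|\big(|h(p)|^2+|h(p')|^2\big)\dm\lesssim Z(h).
\end{equation}
Together with the bound for $\cE$, this controls the third term.
\end{proof}

\subsection{Cancellation estimates}
Let $W$ be any weight satisfying \eqref{wprop}, and put $\kappa=W(p')/W(p)$. If $yq^0\le\ep_1$, then $|p'^0-p^0|\lesssim\sqrt{yq^0}\,p^0$, while the mean of $p'^0-p^0$ over $e$ is $y(q^0-p^0)$. Taylor's formula gives the first line of
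\begin{equation}\label{kappa}
|\kappa-1|^2+\Big|\int(\kappa-1)\,de\Big|\lesssim
\begin{cases}yq^0,&yq^0\le\ep_1,\\ y\,(q^0)^C,&0<y\le\frac12.\end{cases}
\end{equation}
The second line follows from the first and from the bound $\kappa\lesssim(q^0)^C$, which holds because $p'^0\le2p^0q^0$.

\begin{proposition}\label{prop:flat}
We have $|T^\flat(G,h/W,W\eta)|\lesssim|G|_l\,|h|_{I_{\alpha/2}}|\eta|_{I_{\alpha/2}}$.
\end{proposition}

\begin{proof}
By Lemma \ref{lem:EZ}, it suffices to bound the left side by $(\cE+Z)(h)^{1/2}(\cE+Z)(\eta)^{1/2}$. When $yq^0\le p^0$ we have $p'^0\lesssim p^0$, and so $\kappa\lesssim1$. Thus \eqref{far} handles the region $yq^0>\ep_1$.

In the region $y\le y_q:=\ep_1/q^0$, the integrand is $G(q)$ times
\begin{multline*}
h(p)[\kappa\eta(p')-\eta(p)]=(\kappa-1)h(p)[\eta(p')-\eta(p)]+(\kappa-1)h(p)\eta(p)\\
+[h(p)-h(\bar p)][\eta(p')-\eta(\bar p)]+h(\bar p)[\eta(p')-\eta(\bar p)]+h(p)[\eta(\bar p)-\eta(p)].
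\end{multline*}
The first two terms are controlled by \eqref{kappa} and $\int_0^{y_q}yq^0\nu\,dy\lesssim(q^0)^{\gamma/2}$. The third is controlled by the Cauchy--Schwarz inequality. So is the fourth, since the symmetry in Lemma \ref{lem:geo}(b) allows us to replace it by
\[
-\tfrac12[h(p')-h(\bar p)][\eta(p')-\eta(\bar p)].
\]

For the fifth term fix $q$ and $n$. Put $\varsigma=\log g$, $\mu=\sqrt{gM(g)}$ and $\ell_y=-\frac12\log(1-y)\approx y$. Let $h_1=\mu h$ and $\eta_1=\mu\eta$, regarded as functions of $\varsigma\in\R$. Since $|\partial_\varsigma\log\mu|\lesssim1$,
\begin{equation}\label{conj}
\mu(\varsigma)[\eta(\bar p)-\eta(p)]=\eta_1(\varsigma-\ell_y)-\eta_1(\varsigma)+O(y)|\eta_1(\varsigma-\ell_y)| .
\end{equation}
The error contributes $O(Z(h)^{1/2}Z(\eta)^{1/2})$. After integration in $y$, the main part is a Fourier multiplier in $\varsigma$. Whatever the truncation, its symbol is bounded by
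\[
\int_0^{y_q}|e^{-i\ell_y\zeta}-1|\,\nu\,dy\lesssim|\zeta|^{\gamma/2}\lesssim(q^0)^{\gamma/2}+\int_0^{y_q}|e^{-i\ell_y\zeta}-1|^2\nu\,dy .
\]
The last inequality is trivial if $|\zeta|y_q\le1$. Otherwise it follows by integrating over $y\le1/|\zeta|$. Apply Plancherel's theorem and the Cauchy--Schwarz inequality, and then integrate in $n$ and $q$. By \eqref{conj} and its analogue for $h$, the two resulting quadratic forms are at most $C(\cE+Z)(h)$ and $C(\cE+Z)(\eta)$.
\end{proof}

\subsection{The recoil term and the final estimates}

\begin{proposition}\label{prop:sharp}
For $y_0\le\frac12$, the part of $T^\sharp(|G|,|f|,w|\eta|)$ with $y\le y_0$ is at most
\[
Cy_0^{\,m-(\lambda+\gamma)/2}\,|wG|_{\lambda/2}\,|\eta|_{\lambda/2}\int|f|(p^0)^{\lambda_*}dp .
\]
\end{proposition}

\begin{proof}
When $yq^0>p^0$, Lemma \ref{lem:geo}(a) gives $p'^0\lesssim yq^0$. So $w(p')\lesssim y^kw(q)$ by \eqref{wprop}. Also $q^0\ge2p^0$, so \eqref{gs} gives $g\ge g(p,p')=\sqrt y\,g\ge\frac12\sqrt{yq^0/p^0}\ge\frac12$.

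Fix $p$ and $y$. We use \eqref{Bbound}, and \eqref{cv} with $p,q$ exchanged and $\tau=y$. They give
\begin{align*}
\int_{yq^0>p^0}B\,|wG(q)|^2\frac{dq}{q^0}&\lesssim(p^0)^{1+\lambda_*}|wG|_{\lambda/2}^2,\\
\int_{yq^0>p^0}B\,|\eta(p')|^2de\frac{dq}{q^0}&\lesssim y^{-3-\lambda}(p^0)^{1+\lambda_*}|\eta|_{\lambda/2}^2 .
\end{align*}
Apply the Cauchy--Schwarz inequality. The remaining integral $\int_0^{y_0}y^{m-\lambda/2}\nu\,dy$ converges by \eqref{mcond}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:upper}]
By \eqref{mcond}, $\int|f|(p^0)^{\lambda_*}\lesssim\min\{|wf|_0,|wf|_{\lambda/2}\}$. Combine Proposition \ref{prop:sharp} with Proposition \ref{prop:flat} for $(\alpha,\beta)=(\lambda,\lambda_*)$, $l=k$ and $W=w$. This gives \eqref{tri} and the bound for $Q(H,f)$.

For $Q(f,H)$, take instead $(\alpha,\beta)=(\lambda_*,\lambda)$ and $W=w\,(p^0)^{(\lambda_*-\lambda)/2}$. By \eqref{mcond} and Lemma \ref{lem:norm}(c),
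\begin{equation}\label{lower}
|T^\flat(f,H,w\eta)|\le[H]\,|f|_l\,|\eta|_D\quad\text{for some }l<k+\tfrac\lambda2 .
\end{equation}
With Proposition \ref{prop:sharp}, this completes \eqref{triS} for the truncated forms.

The truncated integrals converge absolutely, by the bound for $Z$ and Proposition \ref{prop:sharp}. For arguments in $C_c^\infty$ they have a limit, since the mean of $\phi(p')-\phi(p)$ over $e$ is $O(y)$. By density and the uniform bounds, the limit exists for all arguments in the stated spaces, and it obeys the same estimates.
\end{proof}

\section{Coercive estimates}\label{sec:coer}

\subsection{Pointwise estimates}
Put $\mathcal N_{y_0}(h)=\int_{y\le y_0}J(q)|h(p')-h(p)|^2\dm$.

\begin{proposition}\label{prop:N}
For every $y_0\in(0,\frac12]$ we have $|h|_D^2\le C_{y_0}\big(\mathcal N_{y_0}(h)+|h|_{\lambda/2}^2\big)$.
\end{proposition}

\begin{proof}
We begin with the Carleman representation, as in \cite{JS}. Up to a constant factor, $g\sqrt s\,d\omega$ is the measure $s\,\delta^{(4)}(p+q-p'-q')\,dp'dq'/(p'^0q'^0)$. Integrating out $q'$ gives $\mathcal N_{y_0}(h)=\iint K(p,p')|h(p')-h(p)|^2dp\,dp'$, where
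\[
K(p,p')=\frac c{p^0p'^0}\int\frac{dq}{q^0}\,J(q)\,s\,\sigma\,1_{y\le y_0}\,\delta\big(\bar g^2-2q^0A-2q\cdot(p'-p)\big).
\]
Here $\bar g=g(p,p')$, $A=p^0-p'^0$ and $y=\bar g^2/g^2$. The condition $q'^0>0$ is automatic, because $p'^\mu-p^\mu$ is spacelike.

Now integrate over the direction of $q$. The measure $\delta(\cdots)\,dq/q^0$ becomes $\pi|p'-p|^{-1}dq^0$ on the set where $|\bar g^2-2q^0A|\le2|q||p'-p|$. Since $|p'-p|^2=\bar g^2+A^2$, this condition reads
\begin{equation}\label{adm}
\bar g^4+4A^2\le4q^0A\bar g^2+4|q|^2\bar g^2 .
\end{equation}

Fix $p$, a unit vector $\mathbf e\perp p$ in $\R^3$, and a small absolute constant $c_0$. For small $\delta$ let
\[
\Sigma=\{(1-t)p+v:\ \delta^2\le t\le2\delta^2,\ |v-\delta\sqrt{p^0}\,\mathbf e|\le c_0\delta\sqrt{p^0}\},\qquad|\Sigma|\approx|U_\delta(p)| .
\]
We claim that, for $\delta\le\delta_1(y_0)$, $\tilde p\in U_{c_0\delta}(p)$ and $p'\in\Sigma$,
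\begin{equation}\label{Klow}
g(\tilde p,p')\approx\delta\sqrt{p^0},\qquad K(\tilde p,p')\gtrsim(p^0)^\lambda\delta^{-\gamma}/|U_\delta(p)| .
\end{equation}

Indeed, $p'=(1-t')\tilde p+v'$ with $t'\approx\delta^2$ and $|v'-\delta\sqrt{p^0}\,\mathbf e|\le2c_0\delta\sqrt{p^0}$. Hence
\[
\delta\sqrt{p^0}\lesssim|p'-\tilde p|\lesssim\delta\sqrt{p^0}+\delta^2p^0,\qquad|\tilde p\times p'|=|\tilde p\times v'|\lesssim\delta(p^0)^{3/2},
\]
and the last bound can be reversed if $|p|\ge1$. The first part of \eqref{Klow} follows from the identity in \eqref{gs}.

For the pair $(\tilde p,p')$ we also have $A=t'\tilde p^0+O(\delta\sqrt{p^0})$. So $c\bar g^2-C\bar g\le A\le C(\bar g^2+\bar g)$. The left side of \eqref{adm} is then $O(\bar g^4+\bar g^2)$, while the right side is at least $2cq^0\bar g^4+(4|q|^2-C'q^0)\bar g^2$. Therefore \eqref{adm} holds whenever $q^0\ge R_0$, for an absolute constant $R_0$.

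Restrict $q^0$ to $[R_0,2R_0]$ if $\tilde p^0\ge4R_0$, and to $[8R_0,9R_0]$ otherwise. Then $g(\tilde p,q)^2\approx p^0$ by \eqref{gs}. So $y\approx\delta^2$, which is below $y_0$ for small $\delta$, and $s\sigma\approx(p^0)^{1+\lambda}\delta^{-2-\gamma}$. Thus $K\gtrsim(p^0)^{\lambda-1}\delta^{-2-\gamma}/|p'-\tilde p|$, which proves \eqref{Klow}.

Let $E_\delta(\tilde p)$ be the integral of $K(\tilde p,p')|h(p')-h(\tilde p)|^2$ over those $p'$ with $\delta/C\le g(\tilde p,p')/\sqrt{\tilde p^0}\le C\delta$. Compare $h(p)$ and $h(\tilde p)$ with $h(p')$, and average over $p'\in\Sigma$. By \eqref{Klow},
\[
(p^0)^\lambda|h(\tilde p)-h(p)|^2\lesssim\delta^\gamma\big(E_\delta(p)+E_\delta(\tilde p)\big),\qquad\tilde p\in U_{c_0\delta}(p).
\]
So $\Omega_{\lambda/2}(c_0\delta,h)\lesssim\delta^\gamma\int E_\delta\,dp$, by \eqref{avg}. Moreover $\int_0^{\delta_1}\int E_\delta\,dp\,d\delta/\delta\lesssim\mathcal N_{y_0}(h)$. The larger values of $\delta$ are covered by Lemma \ref{lem:norm}(a).
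\end{proof}

\subsection{Coercivity with the weight $w$}

\begin{proof}[Proof of Theorem \ref{thm:coer}]
We may take $h\in C_c^\infty$. We split the collisions at a small value $y_0$, chosen below.

\emph{Small angles.} With $\kappa=w(p')/w(p)$, $h=h(p)$ and $h'=h(p')$, the integrand of $\langle Q(J,f),wh\rangle$ is $J(q)$ times
\[
\kappa hh'-h^2\le-\tfrac14(h'-h)^2+\tfrac12(h'^2-h^2)+\big[(\kappa-1)^2+(\kappa-1)\big]h^2 .
\]
Use \eqref{cv}, in which $j_{1-y}=1+O(y)$, together with \eqref{kappa} and \eqref{freq}. The part $y\le y_0$ is then at most $-\frac14\mathcal N_{y_0}(h)+Cy_0^{1-\gamma/2}|h|_{\lambda/2}^2$. By Proposition \ref{prop:sharp}, the part $y\le y_0$ of $T^\sharp(f,J,wh)$ is at most $Cy_0^{m-(\lambda+\gamma)/2}|h|_{\lambda/2}^2$.

\emph{Large angles.} Consider the parts $y>y_0$ of the same two terms. In the first put $\tau=1-y$. In the second exchange $p$ and $q$, and put $\tau=y$. By symmetry, $\int_{y_0}^{1/2}\nu\,dy=\int_{y_0}^{1-y_0}\tau\nu\,d\tau$. So, with $\kappa_\tau=w(p_\tau)/w(p)$, the sum of these parts is at most
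\begin{equation}\label{large}
\int_{y_0}^{1-y_0}\nu\,d\tau\iint\frac{dp\,dq}{p^0q^0}BJ(q)\int de\,\Big[\tfrac12\tau^mh(p)^2+\tfrac12\tau^{-m}\kappa_\tau^2h(p_\tau)^2-\tau h(p)^2\Big].
\end{equation}
Here we have bounded $\kappa_\tau|h(p)h(p_\tau)|$ by the first two terms in the bracket.

We always have $\kappa_\tau\lesssim(q^0)^C$. By \eqref{cv} and \eqref{freq}, the region $|q|>R_1$ of the middle term contributes an arbitrarily small multiple of $|h|^2_{\lambda/2}$ when $R_1$ is large. Likewise the region $|p_\tau|\le R$ contributes $O(|h|_{L^2(B_R)}^2)$. In the remaining region, Lemma \ref{lem:geo}(a) shows that $p^0_\tau/p^0\to\tau$ uniformly as $R\to\infty$. Since $z|\Psi'|\lesssim\Psi$, we have there, uniformly in $t$,
\[
\kappa_\tau^2=(1+o(1))\,\tau^{2k}\,\Psi(\tau^{-\lambda}z)/\Psi(z),\qquad z=z(t,p_\tau).
\]
Now apply \eqref{cv} and \eqref{freq}, noting that $2k-m-3-\lambda=m-\lambda$. For any $\ep>0$, and suitable $C$ and $R$, the expression \eqref{large} is at most $C|h|_{L^2(B_R)}^2$ plus
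\[
\Lambda\int(p^0)^\lambda h^2\Big\{\ep+\int_{y_0}^{1-y_0}\Big[\tfrac12\tau^m+\tfrac12\tau^{m-\lambda}\frac{\Psi(\tau^{-\lambda}z)}{\Psi(z)}-\tau\Big]\nu\,d\tau\Big\}dp .
\]
The last bracket is $O(1-\tau)$ near $1$ and $O(\tau+\tau^{m-\lambda})$ near $0$, uniformly in $z$. So as $y_0\to0$ the inner integral converges, uniformly in $z$, to
\[
-c_m+\frac{\cG\Psi}{2\Psi}\le-\frac{c_m}2+\frac{\Psi'}{2\Psi}.
\]
The inequality here is \eqref{super}.

\emph{Conclusion.} For $t<1$ we have $\partial_tw/w=-\Lambda(p^0)^\lambda\Psi'/(2\Psi)$, which cancels the last term. For $t>1$ and $\lambda>0$ we have $\Psi'/\Psi=O((p^0)^{-\lambda})$, which is negligible outside a large ball. For $\lambda\le0$ the term is absent. Choose $y_0$ and $\ep$ small. All the terms considered so far then sum to at most
\[
-\tfrac14\mathcal N_{y_0}(h)-\tfrac14\Lambda c_m|h|_{\lambda/2}^2+C|h|_{L^2(B_R)}^2\le-c|h|_D^2+C|h|^2_{L^2(B_R)},
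\]
by Proposition \ref{prop:N}. The only term left is $T^\flat(f,J,wh)$. By \eqref{lower}, it is at most $\frac c2|h|_D^2+C|h|_{L^2(B_R)}^2$ once $C$ and $R$ are increased.
\end{proof}

\begin{remark}\label{rem:end}
Let $\lambda\le0$ and $k=\frac52$, with $w=(p^0)^{5/2}$. Then \eqref{mcond} and \eqref{super} still hold, but $c_m=0$. So Theorem \ref{thm:upper} remains valid. The proof above, with $y_0$ fixed, gives $\langle\cL f,w^2f\rangle\le C|f|^2_{5/2}$.
\end{remark}

\subsection{The symmetric form}
Let $\mathcal S$ be the space of smooth functions all of whose derivatives grow at most polynomially. Put $\Delta\phi=\phi(p')+\phi(q')-\phi(p)-\phi(q)$. By the symmetries of $\mathfrak m$, for $\phi,\psi\in\mathcal S$,
\begin{equation}\label{Dform}
-\langle\cL(J\phi),\bar\psi\rangle=\cD(\phi,\psi):=\tfrac14\int J(p)J(q)\,\Delta\phi\,\overline{\Delta\psi}\dm .
\end{equation}
We write $\cD(\phi)=\cD(\phi,\phi)$. By Fatou's lemma this form is closable in $L^2(J\,dp)$. Let $\mathcal V$ be the domain of its closure, and let $P$ be the orthogonal projection of $L^2(J\,dp)$ onto $\operatorname{span}\{1,p,p^0\}$.

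\begin{lemma}\label{lem:gap}
For every $l$ and all $\phi\in\mathcal V$, we have $|J(\phi-P\phi)|_{I_l}^2\le C_l\,\cD(\phi)$.
\end{lemma}

\begin{proof}
It suffices to treat real $\phi\in\mathcal S$ with $P\phi=0$. Take $k$ large, fix $t>1$, and put $h=wJ\phi$. By symmetry and \eqref{kappa},
\begin{align*}
\cD(wh)&\le\int J(p)J(q)|wh(p')-wh(p)|^2\dm\\
&\lesssim\int J(q)(q^0)^C\big(|h(p')-h(p)|^2+y\,h(p)^2\big)\dm .
\end{align*}
This is $O(|h|_D^2)$ by Lemma \ref{lem:EZ} and \eqref{freq}. Then \eqref{garding}, \eqref{Dform} and the Cauchy--Schwarz inequality give
\[
|h|_D^2\lesssim\cD(\phi)+|\phi|^2_{L^2(B_R)}.
\]

Suppose that $P\phi_n=0$, $|\phi_n|_{L^2(B_R)}=1$ and $\cD(\phi_n)\to0$. By this bound and Rellich's theorem, a subsequence converges in $L^2_{\rm loc}$ and almost everywhere to some $\phi\ne0$. Since $k$ is large, $\cC(J\phi)=0$. By Fatou's lemma, $\Delta\phi=0$ almost everywhere.

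Convolving $\phi$ with smooth approximate identities on the Lorentz group gives smooth collision invariants. Every smooth collision invariant is a linear combination of $1,p,p^0$ \cite{CK}. Hence so is $\phi$, which contradicts $\phi\neq0$ and $\cC(J\phi)=0$.
\end{proof}

By this lemma and \eqref{triS}, the identity \eqref{Dform} extends to $\phi\in\mathcal V$ and $\psi\in C_c^\infty$.

\section{Global existence}\label{sec:global}

\subsection{The linear problem}
We use the following norms on the time interval $(0,\infty)$:
\[
\|f\|_{\mathcal Z}=\big\|\,\|w\hat f(\xi)\|_{L^\infty_tL^2}+\|w\hat f(\xi)\|_{L^2_tD}\big\|_\ell,\qquad
\|S\|_{\mathcal Y}=\big\|\,\|w\hat S(\xi)\|_{L^2_tD'}\big\|_\ell .
\]
In $\mathcal Z$ we require each $w\hat f(\xi)$ to be continuous in $t$ with values in $L^2$.

We also use Lions' theorem \cite[Chapter 3]{LM}. Let $V\subset H$ be a dense embedding of separable Hilbert spaces. Suppose that $A(t):V\to V'$ is measurable and uniformly bounded, with $\operatorname{Re}(A(t)v,v)\ge c|v|_V^2-C|v|_H^2$. Then, for data in $H$ and $S\in L^2_{\rm loc}V'$, the equation $v'+Av=S$ has a unique solution in $C_tH\cap L^2_{\rm loc}V$, and the energy identity holds.

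\begin{proposition}\label{prop:lin}
There is a bounded linear map $(f_0,S)\mapsto(f,b)$ from $X_k\times\mathcal Y$ to $\mathcal Z\times L^2(0,\infty;\R^5)$ such that
\[
\partial_tf+\hat p\cdot\nabla_xf-\cL f+J_0'b=S,\qquad f(0)=f_0 .
\]
\end{proposition}

\begin{proof}
We treat one Fourier mode, with constants independent of $\xi$, and drop the hats on $f$ and $S$. With $C$ and $R$ from \eqref{garding}, first solve
\[
\partial_tf_1+i\xi\cdot\hat p\,f_1-\cL f_1+C1_{B_R}f_1=S,\qquad f_1(0)=f_0 .
\]
Lions' theorem applies to $wf_1$ with $V=D\cap L^2$, by \eqref{triS} and \eqref{garding}. The energy identity gives
\[
\|wf_1\|_{L^\infty L^2}+\|wf_1\|_{L^2D}\lesssim|f_0|_k+\|wS\|_{L^2D'}=:\mathsf N .
\]

Put $\psi=C1_{B_R}f_1/J$. Next solve, with $V=\mathcal V$ and $H=L^2(J\,dp)$,
\[
\partial_t\phi+i\xi\cdot\hat p\,\phi+L\phi=\psi,\qquad\phi(0)=0,
\]
where $L$ is the operator of the form $\cD$. When $\xi=0$, we replace the source by $\psi-P\psi$ and define $b$ by $J_0'b=JP\psi$. In either case $f=f_1+J\phi$ solves the required equation. By Lemma \ref{lem:gap}, it remains to show that
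\begin{equation}\label{phibound}
\sup_t|\phi|_H^2+\int_0^\infty\big(\cD(\phi)+|P\phi|_H^2\big)dt\lesssim\mathsf N^2 .
\end{equation}
Since $\psi$ is supported in $B_R$, the same lemma gives
\begin{equation}\label{source}
|(\psi,\phi)_H|\lesssim|\psi|_H\big(\cD(\phi)^{1/2}+|P\phi|_H\big).
\end{equation}
If $\xi=0$, then $P\phi=0$, and \eqref{phibound} follows from the energy identity.

Let $|\xi|\ge1$. The energy identity shows that $\phi$ grows at most polynomially in $t$. So we may take Laplace transforms $\tilde\phi$ and $\tilde\psi$ at points $\zeta$ with $\operatorname{Re}\zeta>0$. Put $\chi=(\zeta+i\xi\cdot\hat p)/(|\zeta|+|\xi|)$. Testing the transformed equation with $\chi P\tilde\phi\in\mathcal S$ gives
\[
(|\zeta|+|\xi|)\,\big|(|\chi|^2\tilde\phi,P\tilde\phi)_H\big|\lesssim\big(|\tilde\psi|_H+\cD(\tilde\phi)^{1/2}\big)|P\tilde\phi|_H .
\]
The functions $\chi$ lie in a compact finite-dimensional family, each member of which is nonzero almost everywhere. Hence $|\chi P\tilde\phi|_H\gtrsim|P\tilde\phi|_H$. Lemma \ref{lem:gap} also gives
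\[
\big|(|\chi|^2(\tilde\phi-P\tilde\phi),P\tilde\phi)_H\big|\lesssim\cD(\tilde\phi)^{1/2}|P\tilde\phi|_H .
\]
Therefore $|P\tilde\phi|_H\lesssim|\tilde\psi|_H+\cD(\tilde\phi)^{1/2}$.

Testing with $\tilde\phi$ and using \eqref{source}, we now get $\cD(\tilde\phi)+|P\tilde\phi|_H^2\lesssim|\tilde\psi|_H^2$. Apply Plancherel's theorem and let $\operatorname{Re}\zeta\to0$. This bounds the integral in \eqref{phibound}. The energy identity and \eqref{source} then bound the supremum.
\end{proof}

\subsection{The nonlinear problem}

\begin{proof}[Proof of Theorem \ref{thm:main}]
\emph{Existence.} Write $F_0=J_{a_0}+f_0$, with $|a_0|$ and $\|f_0\|_{X_k}$ small. Given a small pair $(f,b)\in\mathcal Z\times L^2$, define
\begin{gather*}
a(t)=a_0+\cC(f_0-f(t)),\\
S=Q(f,f)+Q(J_a-J,f)+Q(f,J_a-J)-(J_a'-J_0')b .
\end{gather*}
The functional $\cC$ is bounded on $X_k$ because $k>\frac52$. Theorem \ref{thm:upper} and the algebra property of $\ell$ give
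\[
\|S\|_{\mathcal Y}\lesssim\big(|a_0|+\|f_0\|_{X_k}+\|f\|_{\mathcal Z}\big)\big(\|f\|_{\mathcal Z}+\|b\|_{L^2}\big),
\]
and the corresponding bound for differences. So the map sending $(f,b)$ to the output of Proposition \ref{prop:lin} is a contraction on a small ball. Its fixed point depends in a Lipschitz way on $f_0$, and satisfies
\begin{equation}\label{fix}
\|f\|_{\mathcal Z}+\|b\|_{L^2}\lesssim\|f_0\|_{X_k}.
\end{equation}

Put $F=J_a+f$. Since $Q(J_a,J_a)=0$, we have
\begin{equation}\label{feq}
\partial_tf+J_a'b+\hat p\cdot\nabla_xf=Q(F,F).
\end{equation}
Let $\psi$ be one of $1,p_j,p^0$. Then $\psi/w\in L^2_{\rm loc}([0,\infty);D)$. Indeed $|\psi/w|_D\lesssim|p^0/w|_{\lambda/2}$, and
\[
\int_0^1|p^0/w|^2_{\lambda/2}\,dt\approx\int(p^0)^{2-2k}\log\big(1+(p^0)^\lambda\big)dp<\infty .
\]
So we may test \eqref{feq} with $\psi$. By symmetry $\langle Q(F,F),\psi\rangle=0$, first for the truncated forms and then in the limit. This gives $\frac d{dt}\cC(f)+b=0$, that is, $b=\dot a$. Hence $F$ is a $k$-solution, and $\cC(F)$ is constant. Taking $a_0=0$ proves existence and \eqref{lip}.

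\emph{Uniqueness.} Suppose that $|wG|_0+|wH|_0$ is small. By \eqref{tri} and \eqref{garding},
\begin{equation}\label{gron}
\langle\cL f+Q(G,f)+Q(f,H),w^2f\rangle+\int w\,\partial_tw\,f^2dp\le C\big(1+|wG|_D^2+|wH|_D^2\big)|wf|_0^2 .
\end{equation}
Let $\tilde F$ be another $k$-solution which agrees with $F$ up to a time $t_1\ge0$. By continuity, $|w(\tilde F-J)|_0$ stays small, uniformly in $x$, for a while after $t_1$. Apply \eqref{gron} with $f=\tilde F-F$, $G=\tilde F-J$ and $H=F-J$, and integrate in $x$. The energy identity is justified by mollifying in $x$. Gronwall's inequality shows that $\tilde F=F$ beyond $t_1$, and hence for all time.

\emph{Non-negativity.} We test with the negative part, an idea used in the Newtonian theory \cite{AMUXY2}. Write $F=F_+-F_-$, so that
\[
Q(F,F)=Q(F_+,F_+)-\cL F_--Q(F_+-J,F_-)-Q(F_-,F-J).
\]
By \eqref{weak} and $F_+F_-=0$, we have $\langle Q(F_+,F_+),w^2F_-\rangle\ge0$. Hence $\frac12\frac d{dt}\|wF_-\|_{L^2_{x,p}}^2$ is at most the $x$-integral of the left side of \eqref{gron}, with $f=F_-$, $G=F_+-J$ and $H=F-J$.

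To justify the chain rule here, mollify $wF$ in $(t,x)$. The transport derivatives converge strongly in $L^2_{t,x}D'$. The negative parts converge weakly in $L^2_{t,x}D$, by Lemma \ref{lem:norm}(c). Finally, $|F_+-J|\le|F-J|$ and $|w(F_+-J)|_D\lesssim1+|w(F-J)|_D$. So \eqref{gron} applies, and Gronwall's inequality gives $F_-=0$ when $F_0\ge0$.

\emph{Decay.} Take $l=k$ if $\rho\ge0$. Let $J_\infty=J_{a_\infty}$ and $\mathsf n(t)=\|F(t)-J_\infty\|_{X_l}$. For $t_0\ge0$, repeat the construction in $X_l$ with $a_0=a_\infty$ and $f_0=F(t_0)-J_\infty$. By uniqueness,
\[
F(t_0+t)=J_{a(t)}+f(t),\qquad a(t)-a_\infty=-\cC(f(t)).
\]
Thus $\mathsf n(t_0+t)\lesssim\|f(t)\|_{X_l}\lesssim\mathsf n(t_0)$. Using this from every starting time, and then \eqref{fix}, we find
\begin{equation}\label{avgT}
\mathsf n(t_0+T)^2\lesssim\frac1T\int_0^T\|f(t)\|_{X_l}^2dt,\qquad\int_0^\infty\|f(t)\|^2_{X_{l+\lambda/2}}dt\lesssim\mathsf n(t_0)^2 .
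\end{equation}
If $\lambda\ge0$, this gives $\mathsf n(t_0+T)\le\frac12\mathsf n(t_0)$ for a fixed large $T$, and \eqref{expdecay} follows.

If $\lambda<0$, we interpolate between weights, as in \cite{SG}. Put $\mathsf n_k=\|F_0-J_\infty\|_{X_k}$. After decreasing $\ep_0$, we may apply \eqref{lip} with $\tilde F=J_\infty$. Together with $|a-a_\infty|\lesssim\mathsf n(t_0)$, it gives $\|f(t)\|_{X_k}\lesssim\mathsf n_k$. Insert
\[
\|f\|_{X_l}\le R^{|\lambda|/2}\|f\|_{X_{l+\lambda/2}}+R^{l-k}\|f\|_{X_k}
\]
into \eqref{avgT}, with $T=t_0$ and $R^{|\lambda|}=\ep T$. For large $T$ this yields
\[
\mathsf n(2T)\le C\sqrt\ep\,\mathsf n(T)+C_\ep T^{-(k-l)/|\lambda|}\mathsf n_k .
\]
Choose $\ep$ with $C\sqrt\ep<2^{-(k-l)/|\lambda|}$ and iterate. This proves \eqref{poldecay}.
\end{proof}

\section{Optimality}\label{sec:sharp}

\subsection{Norm inflation}

\begin{proof}[Proof of Theorem \ref{thm:sharp}(ii)]
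Here $\lambda>0$ and $k\le\frac32+\lambda+\frac\gamma2$. The tail of the datum will make the diffusion coefficient depend on $x$. A fast oscillation in $p$ will detect this dependence.

Let $\Gamma=\{|q|\ge1,\ |q_1|\le|q|/2\}$. The circle of vectors $e$ depends continuously on $(p,q/q^0)$, up to $|q|/q^0=1$. When $p=0$ and $q\in\Gamma$, we have $\max_e|e_1|\ge\sqrt3/2$. By compactness there is $r\in(0,\frac12)$ with
\begin{equation}\label{e1}
\int|e_1|^\gamma de\gtrsim1\qquad(p\in B_r,\ q\in\Gamma).
\end{equation}

\emph{The data.} Fix $K$ large. Choose $0\ne\chi\in C_c^\infty(B_r)$, odd in $p_2$ and in $p_3$, with $|\chi|\le J/2$ and $|\chi|_K\le\frac12\min\{\delta,\ep_0\}$. Here $\ep_0$ refers to $A_K$. Choose $0\le G\in C_c^\infty(\Gamma)$ with $|G|_k=1$. Since $(q^0)^{\lambda+\gamma/2-k}\notin L^2(\Gamma)$, the moment $\mu=\int G(q^0)^{\lambda+\gamma/2}dq$ can be made as large as we like. For integers $j$ and $n$ put
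\[
F_0^n=J+\ep\cos(jx_1)\,G(p)+\chi(p)\cos(np_1),\qquad\ep=\tfrac\delta2(1+j^2)^{-N/2}.
\]
If $j$ is large, these are test data for all $n$, and $\|F_0^n-J\|_{H^N_k}\le\delta$. The solutions $F^n$ are bounded in $A_K$ uniformly in $t$ and $n$. So are $\nabla_xF^n$, by \eqref{lip} applied to translates in $x$. We keep $\chi$, $G$ and $j$ fixed and let $n\to\infty$.

\emph{The symbol.} Put $\Theta=p^0q^0$ and
\[
\mathcal T\phi(p,q)=\frac B\Theta\iint[\phi(p')-\phi(p)]\,de\,\nu\,dy .
\]
We have $B/\Theta\lesssim\Theta^\lambda$ and $|p'-p|\lesssim\sqrt y\,\Theta$, and the mean of $p'-p$ over $e$ is $y(q-p)$. Thus $|\mathcal T\psi|\lesssim\Theta^{\lambda+2}$ for $\psi\in C_c^\infty$. With $\mathsf e=e^{in(p_1'-p_1)}$, write
\[
\mathsf e\,\psi(p')-\psi(p)=\psi(p)(\mathsf e-1)+[\psi(p')-\psi(p)](\mathsf e-1)+[\psi(p')-\psi(p)].
\]
The middle term is $O(\Theta^2\sqrt y\,(n\sqrt y)^{\gamma/2})$, which is integrable against $\nu$ because $\gamma<2$. Next,
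\[
\int\mathsf e\,de=e^{iny(q_1-p_1)}\int\cos\big(nge_1\sqrt{y(1-y)}\big)de,
\]
and $\int|e^{iny(q_1-p_1)}-1|\,\nu\,dy\lesssim(n\Theta)^{\gamma/2}$. Therefore
\begin{equation}\label{symbol}
n^{-\gamma}e^{-inp_1}\mathcal T(e^{inp_1}\psi)=-\psi(p)\frac B\Theta\int\Xi_n(ge_1)\,de+O(n^{-\gamma/2}\Theta^{\lambda+2}),
\end{equation}
where
\[
\Xi_n(\zeta)=n^{-\gamma}\int_0^{1/2}\big[1-\cos(n\zeta\sqrt{y(1-y)})\big]\nu\,dy\approx\min\{n^{2-\gamma}\zeta^2,|\zeta|^\gamma\}.
\]
The functions $\sqrt{\Xi_n}$ are even and subadditive, and hence equicontinuous. Along a subsequence, $\Xi_n\to\Xi\approx|\zeta|^\gamma$. Since $K$ is large, \eqref{symbol} converges in $L^2_{-K}\otimes L^2_{-K}$ to $-\psi(p)\mathsf a(p,q)$, where $\mathsf a=\frac B\Theta\int\Xi(ge_1)\,de$. Put $\mathsf A[H](p)=\int\mathsf a(p,q)H(q)\,dq$. By \eqref{e1} and \eqref{gs}, $\mathsf A[G]\gtrsim\mu$ on $B_r$.

\emph{The limit.} Fix $x$. For $0\le t\le1$ put $\bar F^n(t)=F^n(n^{-\gamma}t,x)$ and $v^n=e^{inp_1}\bar F^n$. On this time scale the transport term is $O(n^{-\gamma})$. Testing the equation with $\psi$ shows that, for each $t$,
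\[
\bar F^n(t)\rightharpoonup\bar F:=J+\ep\cos(jx_1)G\quad\text{in }L^2_K .
\]
Testing with $e^{inp_1}\psi$ and using \eqref{symbol} shows that the $v^n$ are weakly equicontinuous in $t$. Tensor products of weakly convergent sequences converge weakly. So every limit point $v$ solves $\partial_tv=-\mathsf A[\bar F]v$ with $v(0)=\chi/2$. Hence
\[
v^n(1)\rightharpoonup\tfrac12\chi\exp\big(-\mathsf A[J]-\ep\cos(jx_1)\mathsf A[G]\big).
\]
By dominated convergence we may take the Fourier coefficient at $\xi=(j,0,0)$. On the right side this coefficient is $-\frac\ep4\chi e^{-\mathsf A[J]}\mathsf A[G]+O(\ep^2)$. If $j$ was chosen large, we conclude that along the subsequence
\[
\liminf_n\|F^n(n^{-\gamma})-J\|_{H^N_k}\ge c_\chi\,\delta\,\mu ,
\]
where $c_\chi>0$ does not depend on $G$. It remains to choose $\mu>1/(c_\chi\delta^2)$.
\end{proof}

\subsection{The energy threshold}

\begin{proof}[Proof of Theorem \ref{thm:sharp}(i)]
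By part (ii) we may assume that $k\le k_*=\frac52$. For $f_0\in C_c^\infty$, the fixed point in \S\ref{sec:global} shows that the solution with datum $J+\ep f_0$ is $J+\ep\,\mathcal U(t)f_0+O(\ep^2)$. This holds uniformly in $t$, in $H^N_K$ for each $K>k_*$. Here $\mathcal U(t)f_0$ solves $\partial_tf+\hat p\cdot\nabla_xf=\cL f$. By Theorem \ref{thm:main}, $\mathcal U(t)$ is uniformly bounded on $H^N_K$, and $\mathcal U(t)f_0\to J_0'\cC(f_0)$ in $H^N_{5/2}$ as $t\to\infty$.

Suppose that (i) fails. If $\cC(f_0)=0$, then $J+\ep f_0$ is a test datum for small $\ep$. So
\begin{equation}\label{false}
\sup_t\|\mathcal U(t)f_0\|_{H^N_k}\lesssim\|f_0\|_{H^N_k}\qquad(f_0\in C_c^\infty,\ \cC(f_0)=0).
\end{equation}
The mass is continuous on $L^2_{5/2}$, but the energy is not. Hence there are radial $G_n\in C_c^\infty$ with zero mass, unit energy, and $|G_n|_{5/2}\to0$.

\emph{The case $\lambda\le0$.} Apply \eqref{false} to $G_n-G_j$. By Remark \ref{rem:end}, $|\mathcal U(t)G_j|_{5/2}\le e^{Ct}|G_j|_{5/2}$. Letting $j\to\infty$ at fixed $t$, we get $|\mathcal U(t)G_n|_k\lesssim|G_n|_k$, with a constant independent of $t$. Letting $t\to\infty$, we get $|J_0'\cC(G_n)|_k\lesssim|G_n|_k\to0$. But the left side is a positive constant.

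\emph{The case $\lambda>0$.} On the Fourier mode $e^{ix_1}$ the constraint in \eqref{false} is automatic. By interpolation between $L^2_k$ and $L^2_K$, the flow on this mode is uniformly bounded in $L^2_{5/2}$. Let $e^{ix_1}f(t)$ be a solution with $f(0)\in C_c^\infty$ and $|f(0)|_{5/2}=1$.

Apply \eqref{garding} with a large exponent, using the weight at a fixed time greater than one. This weight $W$ is comparable to $(p^0)^{5/2+d}$ for some $d>\lambda/2$. For $\mathsf y=|Wf|_0^2$, H\"older's inequality and $|f|_{5/2}\lesssim1$ give
\[
\mathsf y'\le-c|f|^2_{5/2+d+\lambda/2}+C\le-c'\mathsf y^{1+\lambda/(2d)}+C .
\]
So $|f(t)|_{5/2+d}\lesssim t^{-d/\lambda}$ for $t\le1$. Interpolating once more, we find
\[
\int p^0|f(t)|\,dp\lesssim|f(t)|_{5/2+\lambda/2}\lesssim t^{-1/2}.
\]
The local conservation of energy reads $\frac d{dt}\int p^0f\,dp=-i\int p_1f\,dp$. Because velocities are bounded by the speed of light, the flux on the right is controlled by the last display. Integrating over $0<t<1$ gives $|\int p^0f(0)\,dp|\lesssim1$. This is false for $f(0)=G_n/|G_n|_{5/2}$ and large $n$.
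\end{proof}

\subsection{The rate of decay}

\begin{proof}[Proof of Theorem \ref{thm:sharp}(iii)]
Now $w=(p^0)^k$. Take $0\le\chi\in C_c^\infty(\{1<|p|<2\})$ with $\chi\ne0$, and put $\eta_R=R^{-3/2}\chi(p/R)$. Then $|\eta_R|_D\lesssim R^{\lambda/2}$. Let $F_0=J+\ep R^{-k}\eta_R$, with $\ep$ small and fixed. Since $k>\frac52$, we have $|J_\infty-J|_k\to0$ as $R\to\infty$. So for large $R$
\[
\langle w(F_0-J_\infty),\eta_R\rangle\approx|F_0-J_\infty|_k\approx\ep .
\]
The solution does not depend on $x$, and $\partial_tF=Q(J_a,f)+Q(f,J_a)+Q(f,f)$. By Theorem \ref{thm:upper} and \eqref{fix}, $\|w\partial_tF\|_{L^2D'}\lesssim\ep$. Hence
\[
|\langle w(F(t)-F_0),\eta_R\rangle|\lesssim\ep\,t^{1/2}R^{\lambda/2}.
\]
Given a large $t$, define $R$ by $t=cR^{|\lambda|}$, with $c$ small. Then $\langle w(F(t)-J_\infty),\eta_R\rangle\gtrsim\ep$. It follows that $|F(t)-J_\infty|_l\gtrsim\ep R^{l-k}\approx\ep\,t^{-2(k-l)/|\rho|}$.
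\end{proof}

\end{document}
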